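# Form-factor-independent constraints on exclusive branching fractions $\mathcal B_i(B\to X_c^i l\nu)$ from inclusive moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Instead of fitting a fixed list of modelled decay modes to the moments of inclusive $B\to X_cl\nu$ decays, we derive bounds that hold for any number of excited final states with arbitrary spins and form factors. We determine the exact range of the lepton-energy acceptance at given hadronic mass, and use it to prove that the bounds are optimal for the inputs employed. For lepton energies above 1.5 GeV, final states other than $D$ and $D^*$ have a root-mean-square mass of only $(2.25\pm0.04)$ GeV. Their branching fraction below the $D\eta$ threshold is at least $(0.43\pm0.14)\%$. For two benchmark descriptions of the measured broad $D^{(*)}\pi(\pi)$ modes, every solution of the "gap problem" by states above this threshold is excluded, at 99.7% and 98% confidence level, respectively. This covers all mixtures of $D^{(*)}\eta$, $D_sX$, baryons, higher resonances and unobserved $D_1$ or $D_2$ decays. The exclusion is lost if the broad modes lie entirely at very low mass. If the missing light rate is attributed to the $D^*$, the two benchmarks require $\mathcal B(B^+\to\overline D^{*0}l^+\nu)$ to be at least $(6.18\pm0.24)\%$ and $(5.98\pm0.24)\%$.

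## 1 INTRODUCTION

Semileptonic decays $B\to X_cl\nu$, with $l=e,\mu$, determine the CKM matrix element $|V_{cb}|$. They are also a leading background in measurements of $|V_{ub}|$ and in tests of lepton universality with $\tau$ leptons. All these analyses need a description of the hadronic system $X_c$, but more than a tenth of the inclusive rate has not been assigned to any exclusive mode.

### 1.1 BRANCHING FRACTION INPUTS

Table 1 lists our inputs. Unless a charge is indicated, they refer to the mixture of $B$ mesons produced at the $\Upsilon(4S)$.

For the ground states we use the isospin averages $\mathcal B(B^0\to D^-l^+\nu)=(2.16\pm0.06)\%$ and $\mathcal B(B^0\to D^{*-}l^+\nu)=(5.03\pm0.11)\%$ [2]. They are multiplied by

$$\frac{1+f_{+0}\tau_{+0}}{1+f_{+0}}=1.039, \tag{1.1}$$

where $f_{+0}=1.062$ is the production ratio [2] and $\tau_{+0}=1.076$ the lifetime ratio [3]. The inclusive value is taken from Ref. [4]. The other entries are derived in Appendix C. We call "broad" whatever remains of a pionic mode after the narrow $D_1$ and $D_2$ have been subtracted.

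| Final state | $\mathcal B$ [%] | Broad part [%] |
|---|---|---|
| $D$ | $2.245\pm0.062$ | |
| $D^*$ | $5.227\pm0.114$ | |
| $D\pi$ | $0.55\pm0.02$ | 0.38 |
| $D^*\pi$ | $0.81\pm0.03$ | 0.29 |
| $D^{(*)}\pi\pi$ | $0.49\pm0.11$ | 0.27 |
| $D_s^{(*)}K$ | $0.06\pm0.01$ | |
| $X_c$ | $10.63\pm0.15$ | |
| Gap $G$ | $1.25\pm0.27$ | |

*Table 1: Semileptonic branching fractions.*

### 1.2 THE GAP AND PROPOSED SOLUTIONS

Earlier work has approached the gap in several ways:

- Bernlochner, Biedermann, Lacker and Lück [1] fitted up to nine modes, each with a chosen form-factor model, to the inclusive moments. No single mode closed the gap, the $2S$ contribution was small, and $\mathcal B(B\to D^*l\nu)$ exceeded its direct measurement. They could not exclude any of their fit scenarios. They also left open whether a mode absent from the fit causes the $D^*$ excess.
- Simulations commonly fill the gap with $D^{(*)}\eta$ states or heavy resonances. Coupled-channel analyses show that S-wave $D\eta$ and $D_sK$ production is far too small [5,3]. This argument applies to specific partial waves.
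- Herren and van Tonder [3] recently determined the composition of the gap from exclusive and semi-inclusive branching fractions. They attribute $(1.10\pm0.29)\%$ to unobserved states containing a $D_s$ meson or a charmed baryon. All such states are heavier than 2.46 GeV.

In this paper we ask what the moments imply when nothing is assumed about the number, spins or form factors of the missing modes. This tests all heavy solutions at once.

Our tool is Markov's inequality. Its closest precedent is the work of Falk, Luke and Savage [6], who used positivity and measured exclusive fractions to bound the uncut mass moment. We argue in the opposite direction and work at a high lepton-energy cut. To our knowledge, the acceptance range of Section 3 and the resulting constraints on the gap are new.

Section 2 lists the moment data, and Section 3 describes a general decay mode. The bounds are derived in Section 4 and evaluated in Section 5. Section 6 is a summary. No simulation is used.

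## 2 MOMENTS USED IN THE ANALYSIS

Let $s=m_X^2$, and let $E_l$ be the lepton energy in the $B$ rest frame. We use the partial branching fraction $\Delta\mathcal B$ and the first mass moment $\langle s\rangle$, both for $E_l>E_{cut}=1.5$ GeV. This is the only cut common to the Belle, BaBar and CLEO mass moments. It is also close to the cut with the best sensitivity.

| Experiment | $\langle s\rangle$ [GeV²] | $\Delta\mathcal B$ [%] |
|---|---|---|
| Belle | $4.144\pm0.036$ [7] | $4.62\pm0.135$ [10] |
| BaBar | $4.220\pm0.077$ [8] | $4.79\pm0.095$ [11] |
| CLEO | $4.186\pm0.059$ [9] | |
| Weighted average | $4.164\pm0.028$ | $4.73\pm0.078$ |

*Table 2: Inclusive inputs at $E_{cut}=1.5$ GeV.*

The CLEO entry is the measured $\langle s-\bar M_D^2\rangle=0.293$ GeV², with $\bar M_D=1.973$ GeV. The Belle value of $\Delta\mathcal B$ is interpolated between 5.52% at 1.4 GeV and 3.71% at 1.6 GeV. Both partial branching fractions are corrected for QED radiation.

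## 3 GENERAL DESCRIPTION OF $B\to X_c^il\nu$ DECAYS

We assume the Standard Model lepton current and neglect lepton masses and QED radiation. Define

$$u=E_X+|\vec p_X|,\qquad \sqrt s\le u\le m_B,\qquad t=\tfrac12(1+\cos\theta).$$

Here $\theta$ is the angle, in the $l\nu$ rest frame, between the charged lepton and the flight direction of the lepton pair. Since $E_X-|\vec p_X|=s/u$,

$$2E_l=m_B-u+t\,(u-s/u). \tag{3.1}$$

Integration over the azimuth removes the interference between the three helicities of the virtual $W$ [12]. At fixed $s$ and $u$, the distribution of $t$ is therefore a combination of

$$3(1-t)^2,\qquad 6t(1-t),\qquad 3t^2 .$$

We call these terms soft ($S$), longitudinal ($L$) and hard ($H$). Their coefficients are sums of squared amplitudes. Any set of modes, resonant or not, is thus described by three non-negative measures $d\mathcal B_\lambda(s,u)$, with $\lambda=S,L,H$. We place no further restriction on these measures.

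With $k=m_B-2E_{cut}$, the cut reads $t>x$, where

$$x=\frac{u(u-k)}{u^2-s}. \tag{3.2}$$

Values of $x$ outside $[0,1]$ are replaced by the nearer endpoint. At zero recoil, $u=\sqrt s$, we have $E_l=(m_B-\sqrt s)/2$. There we set $x=0$ if $\sqrt s<k$ and $x=1$ otherwise. The three terms pass the cut with probabilities

$$a_S=(1-x)^3,\qquad a_L=(1-x)^2(1+2x),\qquad a_H=1-x^3. \tag{3.3}$$

The acceptance $\varepsilon$ of a mode is the average of $a_\lambda$ over its measures.

**Proposition 1.** *Let $x_e=2m_BE_{cut}/(m_B^2-s)$ and, for $s>k^2$, let $\beta=\sqrt{1-k^2/s}$. The acceptances possible at squared mass $s$ are exactly*

$$
\begin{array}{ll}
(1-x_e)^3\le\varepsilon\le1 & \text{for } s<k^2,\\[2pt]
0\le\varepsilon\le1-\tfrac18(1+\beta)^3 & \text{for } s>k^2,\ \beta\le 2E_{cut}/m_B,\\[2pt]
0\le\varepsilon\le\max(0,\,1-x_e^3) & \text{for } s>k^2,\ \beta> 2E_{cut}/m_B.
\end{array}
\tag{3.4}
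$$

The proof is given in Appendix A. We denote the upper end of the range by $\varepsilon_{max}(s)$.

Only two modes need to be modelled. From their measured form factors we obtain, in Appendix B,

$$\varepsilon_D=0.384\pm0.005,\qquad \varepsilon_{D^*}=0.540\pm0.010. \tag{3.5}$$

## 4 MOMENT BOUNDS

### 4.1 SUM RULE

We use $m_B=5.2795$ GeV, $m_D^2=3.486$ GeV², $m_{D^*}^2=4.034$ GeV², and the thresholds

$$s_1=(m_{D^0}+m_{\pi^0})^2=3.999\ \text{GeV}^2,\qquad s_0=(m_{D^0}+m_\eta)^2=5.821\ \text{GeV}^2 .$$

Every hadronic final state except the $D$ has $s\ge s_1$. We call a decay *light* if $s<s_0$ and *heavy* otherwise.

To any set $A$ of modes, with total branching fraction $\mathcal B_A$, we assign

$$N_A=\sum_\lambda\int_A a_\lambda\,d\mathcal B_\lambda,\qquad W_A=\sum_\lambda\int_A (s_0-s)\,a_\lambda\,d\mathcal B_\lambda . \tag{4.1}$$

Both quantities are additive over modes. Heavy decays never contribute positively to $W_A$, whatever their acceptance. The same is true of a broad resonance with a tail below $s_0$, provided its accepted events have mean $s$ of at least $s_0$.

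For the set of all final states other than $D$ and $D^*$, we drop the index. The two quantities then follow from data:

$$N=\Delta\mathcal B-\varepsilon_D\mathcal B_D-\varepsilon_{D^*}\mathcal B_{D^*}, \tag{4.2}$$

$$W=(s_0-\langle s\rangle)\,\Delta\mathcal B-(s_0-m_D^2)\,\varepsilon_D\mathcal B_D-(s_0-m_{D^*}^2)\,\varepsilon_{D^*}\mathcal B_{D^*}. \tag{4.3}$$

### 4.2 BOUNDS AND THEIR OPTIMALITY

**Proposition 2.** *Let $A$ be any set of modes with $s\ge s_1$.*

*(a) Let $\bar\varepsilon>0$ be an upper bound on the acceptance of the light part of $A$; the choice $\bar\varepsilon=1$ is always allowed. Then*

$$\mathcal B_A^{light}\ge\frac{W_A}{\bar\varepsilon\,(s_0-s_1)},\qquad \mathcal B_A^{heavy}\le\mathcal B_A-\frac{W_A}{\bar\varepsilon\,(s_0-s_1)}. \tag{4.4}$$

*(b) Put $b=W_A/(s_0-s_1)$. Suppose that $s_1<k^2<s_0$, that $0\le b<\mathcal B_A$, and that*

$$0\le\frac{N_A-b}{\mathcal B_A-b}\le\varepsilon_{max}(s_0). \tag{4.5}$$

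*Then there are non-negative measures with the same $\mathcal B_A$, $N_A$ and $W_A$ for which both bounds, with $\bar\varepsilon=1$, are equalities.*

*Proof.* (a) The weight $s_0-s$ is non-positive for heavy decays and at most $s_0-s_1$ for light ones. Since $a_\lambda\,d\mathcal B_\lambda\ge0$,

$$W_A\le(s_0-s_1)\,N_A^{light}\le(s_0-s_1)\,\bar\varepsilon\,\mathcal B_A^{light}.$$

The second bound follows by subtraction from $\mathcal B_A$.

(b) Place a branching fraction $b$ at $s=s_1$ with acceptance 1. Place $\mathcal B_A-b$ at $s=s_0$, with acceptance equal to the ratio in Eq. (4.5). Both choices are possible by Proposition 1. The total is $\mathcal B_A$, the accepted rate is $N_A$, and the weighted rate is $(s_0-s_1)b=W_A$. The light branching fraction is $b$. ∎

Under these conditions, a better bound requires either more data or dynamical assumptions.

### 4.3 STATISTICAL AND SYSTEMATIC UNCERTAINTIES

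We quote $W$ in units of $\%\times\text{GeV}^2$ and propagate uncertainties linearly. Confidence levels (CL) are one-sided and Gaussian.

- The contributions to the uncertainty of $W$ are 0.132 from $\langle s\rangle$, 0.129 from $\Delta\mathcal B$, 0.146 from $\mathcal B_D$ and $\mathcal B_{D^*}$, 0.093 from $\varepsilon_{D^*}$, and 0.026 from $\varepsilon_D$. Their sum in quadrature is 0.254.
- We assign a correlation of 0.5 to $\mathcal B_D$ and $\mathcal B_{D^*}$. Varying it from 0 to 1 changes the total from 0.24 to 0.27.
- The experiments are treated as independent. If averaging did not reduce the uncertainty of $\langle s\rangle$ below that of Belle, the total would be 0.28.
- We neglect the positive correlation between $\Delta\mathcal B$ and the inclusive branching fraction. This is conservative, because they enter the upper bounds with opposite signs.
- The moments are taken as published. Their detector corrections rely on simulations, in which a defect in the sampling of broad states has recently been reported [13]. We cannot re-evaluate these corrections.

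## 5 RESULTS

Equations (4.2) and (4.3) give

$$N=(4.73-0.862-2.823)\%=(1.05\pm0.13)\%, \tag{5.1}$$

$$W=7.838-2.013-5.044=0.78\pm0.25. \tag{5.2}$$

Table 3 shows how $W$ depends on the inputs. The values from Refs. [8–10] and the $D^*$ parameters of Ref. [15] have not been re-checked against the original tables. The last line uses none of them.

| Inputs | $W$ |
|---|---|
| Default | $0.78\pm0.25$ |
| Belle inclusive data only | $0.69\pm0.33$ |
| BaBar inclusive data only | $0.61\pm0.43$ |
| $D^*$ form factors of Ref. [1] | $0.66\pm0.25$ |
| Belle $\langle s\rangle$ with BaBar $\Delta\mathcal B$ | $0.98\pm0.29$ |
| The last two changes together | $0.85\pm0.29$ |

*Table 3: Dependence of $W$ on the inputs.*

- *Bounds without any assumption on excited states:*

  $W$ is positive by $3.1\sigma$. Above the cut, final states other than $D$ and $D^*$ have a root-mean-square (rms) mass of

  $$\sqrt{s_0-W/N}=(2.25\pm0.04)\ \text{GeV}. \tag{5.3}$$

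  Their total branching fraction is 3.16%. Proposition 2 with $\bar\varepsilon=1$ gives

  $$\mathcal B^{light}\ge(0.43\pm0.14)\%,\qquad \mathcal B^{heavy}\le(2.73\pm0.20)\%. \tag{5.4}$$

  We have $k^2=5.196$ GeV², and the ratio in Eq. (4.5) is 0.23, well below $\varepsilon_{max}(s_0)=0.71$. These bounds are therefore optimal for our inputs.

- *The role of the measured excited modes:*

  The $D_s^{(*)}K$ states are heavy, as are the $D_1$ and $D_2$ in the narrow-width approximation. Their form factors are therefore not needed.

  For the three broad components of Table 1 we make two assumptions. Their acceptances do not exceed that of the lighter $D^*$, and their rms masses above the cut are at least $M_i$, with $M_i^2\le s_0$. Then

  $$W_{gap}\ge W-K,\qquad K=\varepsilon_{D^*}\sum_i\mathcal B_i^{broad}\,(s_0-M_i^2). \tag{5.5}$$

  Table 4 shows three choices. Scenario 1 uses the listed masses of the $D_0^*(2300)$ and $D_1(2430)$ [16]. Scenario 2 is our softer benchmark. It allows for the $D^*$ tail [17,5] and for S-wave poles near 2.10 and 2.25 GeV, which are accompanied by poles near 2.45 and 2.55 GeV [18,3]. Scenario 3 is an extreme case, with the whole broad rate placed at the lower poles. We treat $K$ as fixed within each scenario.

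| | Scenario 1 | Scenario 2 | Scenario 3 | Uncertainty |
|---|---|---|---|---|
| $M_{D\pi}$ [GeV] | 2.343 | 2.20 | 2.10 | |
| $M_{D^*\pi}$ [GeV] | 2.412 | 2.35 | 2.25 | |
| $M_{D^{(*)}\pi\pi}$ [GeV] | 2.412 | 2.412 | 2.25 | |
| $K$ | 0.07 | 0.25 | 0.52 | |
| $W-K$ | 0.71 | 0.53 | 0.26 | 0.25 |
| Significance | $2.8\sigma$ | $2.1\sigma$ | $1.0\sigma$ | |
| Minimal light gap, $\bar\varepsilon=1$ [%] | 0.39 | 0.29 | 0.14 | 0.14 |
| Maximal heavy gap, $\bar\varepsilon=1$ [%] | 0.86 | 0.96 | 1.11 | 0.25 |
| Maximal heavy gap, $\bar\varepsilon=\varepsilon_{D^*}$ [%] | 0.53 | 0.71 | 0.98 | 0.29 |
| Minimal $\mathcal B(B^+\to\overline D^{*0}l^+\nu)$ from Eq. (5.6) [%] | 6.18 | 5.98 | 5.69 | 0.24 |

*Table 4: Constraints on the gap for three descriptions of the measured broad modes.*

- *Heavy states alone do not close the gap:*

  An entirely heavy gap has $W_{gap}\le0$ and hence requires $W\le K$. This is excluded at 99.7% CL in Scenario 1 and at 98% CL in Scenario 2. The test applies simultaneously to $D^{(*)}\eta$ in every partial wave, to $D_sX$ and baryonic states, to $2S$ and higher resonances, to unobserved decays of the $D_1$ and $D_2$, and to all their mixtures.

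  The exclusion holds at 95% CL whenever $K<0.36$, and so it fails in Scenario 3. If the broad modes are allowed an acceptance of 1, the significances become $2.6\sigma$ and $1.3\sigma$ in Scenarios 1 and 2.

  Proposition 1 extends the test below $s_0$. For $\sqrt s\ge2.35$ GeV it gives $(s_0-s)\,\varepsilon\le0.227$ GeV². A gap confined to this region thus has $W_{gap}\le0.227\,G$. In Scenario 1 we find $W-K-0.227\,G=0.43\pm0.24$, which excludes this case as well at 95% CL.

- *The size of the heavy part:*

  Heavy states may still form a large part of the gap. If the light part has an acceptance no larger than that of the $D^*$, all unobserved heavy modes together are below 1.0% in Scenario 1 and 1.2% in Scenario 2, at 95% CL. The $D_s$ and baryon component of Ref. [3] lies near these limits and is compatible with them within its uncertainty. It has to be accompanied by a light component.

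  The $D^*$ tail below 2.05 GeV is predicted to contribute about 0.03%, including the neutral-pion mode [3]. It supplies at most 0.06 to $W_{gap}$, which is too little.

- *Increased $\mathcal B(B\to D^*l\nu)$ values:*

  Suppose that the only missing light rate is an underestimate of the $D^*$ mode. Then $W\le K$ must hold for the true $\mathcal B_{D^*}$. With the other inputs fixed, this gives

  $$\mathcal B_{D^*}\ge\frac{(s_0-\langle s\rangle)\Delta\mathcal B-(s_0-m_D^2)\varepsilon_D\mathcal B_D-K}{(s_0-m_{D^*}^2)\,\varepsilon_{D^*}}=\frac{5.825-K}{0.965}\,\%. \tag{5.6}$$

  Multiplying by $1.076/1.039$ gives the $B^+$ values in Table 4. The direct measurement is $(5.41\pm0.12)\%$.

  The bound in Scenario 1 reaches the value $(6.20\pm0.18)\%$ that Ref. [1] obtained from a model fit to the mass moments. It holds, however, in the presence of arbitrary heavy modes. For such modes this answers the question left open there: adding them cannot bring $\mathcal B_{D^*}$ below Eq. (5.6).

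  A problem with the inclusive data remains a possible alternative. Raising $\langle s\rangle$ by 0.15 GeV² in Scenario 1, or by 0.11 GeV² in Scenario 2, would remove the effect.

## 6 SUMMARY

We have derived constraints from inclusive moments that do not require a model of the unobserved exclusive modes. Our findings are:

- The range of acceptances at given hadronic mass is known in closed form, Eq. (3.4). It shows that the bounds (5.4) are optimal for the inputs used.
- Final states other than $D$ and $D^*$ have a branching fraction of at least $(0.43\pm0.14)\%$ below 2.41 GeV. No property of any excited state enters this result.
- For two benchmark descriptions of the measured broad modes, no mixture of heavier states closes the gap. The significance is $2.1\sigma$ to $2.8\sigma$, so a light component is indicated but not established.
- Unconsidered heavy modes cannot remove the preference of the mass moment for a larger $D^*$ rate.

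Two measurements would settle the matter. The $D^{(*)}\pi(\pi)$ rates and mean squared masses for $E_l>1.5$ GeV would determine $K$ without our assumptions. The inclusive rate at $q^2>(m_B-\sqrt{s_0})^2=8.22$ GeV² receives no heavy contribution and would probe the light component directly.

## A CALCULATION OF THE ACCEPTANCE RANGE

For $0\le x\le1$,

$$a_L-a_S=3x(1-x)^2\ge0,\qquad a_H-a_L=3x^2(1-x)\ge0,$$

and all three functions decrease with $x$. The smallest acceptance is therefore $a_S$ at the largest possible $x$. The largest is $a_H$ at the smallest possible $x$. Mixtures of these two configurations give every intermediate value.

Before $x$ is restricted to $[0,1]$, Eq. (3.2) gives

$$\frac{dx}{du}=\frac{ku^2-2su+ks}{(u^2-s)^2},\qquad x(m_B)=x_e. \tag{A.1}$$

For $s<k^2$ the numerator has no real zero. Then $x$ increases from $-\infty$ at zero recoil to $x_e<1$. This proves the first line of Eq. (3.4).

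For $s>k^2$, a decay at zero recoil fails the cut, so the minimum acceptance is zero. The zeros of the numerator are $u_\pm=k/(1\mp\beta)$. Their product is $s$, so $u_-<\sqrt s<u_+$. Hence $x$ decreases from $+\infty$ up to $u_+$ and increases afterwards. Using $s=k^2/(1-\beta^2)$,

$$u_+(u_+-k)=\frac{k^2\beta}{(1-\beta)^2},\qquad u_+^2-s=\frac{2k^2\beta}{(1-\beta)^2(1+\beta)},$$

so that $x(u_+)=(1+\beta)/2$.

The point $u_+$ lies in the physical range exactly when $\beta\le1-k/m_B=2E_{cut}/m_B$. Otherwise the minimum of $x$ is at $u=m_B$. This proves the other two lines. ∎

## B CALCULATION OF THE $D$ AND $D^*$ ACCEPTANCES

For a meson of mass $M$, put $r=M/m_B$, $u=Me^y$ and $w=\cosh y$, with $0\le y\le\ln(1/r)$. Then

$$x=\frac{e^y-k/M}{2\sinh y}.$$

The $D$ is purely longitudinal, with $d\Gamma/dy\propto g_D=\sinh^4y\;\mathcal G^2$. For the $D^*$, $d\Gamma_\lambda/dy\propto g_\lambda$, where

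$$g_{H,S}=P\,(1-2wr+r^2)\left(1\pm R_1\tanh\tfrac y2\right)^2,$$

$$g_L=P\,[1-r+(w-1)(1-R_2)]^2,\qquad P=[(w+1)\sinh y\;h_{A_1}]^2 .$$

With $z=\tanh^2(y/4)$, the parametrization of Ref. [14] is, up to normalization,

$$\mathcal G=1-8\rho_D^2z+(51\rho_D^2-10)z^2-(252\rho_D^2-84)z^3,$$

$$h_{A_1}=1-8\rho^2z+(53\rho^2-15)z^2-(231\rho^2-91)z^3,$$

$$R_1=R_1(1)-0.12(w-1)+0.05(w-1)^2,$$

$$R_2=R_2(1)+0.11(w-1)-0.06(w-1)^2 .$$

We use it only to describe the measured shapes, with $\rho_D^2=1.13$, $\rho^2=1.121$, $R_1(1)=1.269$ and $R_2(1)=0.853$ [15]. The masses are 1.8672 and 2.0086 GeV. Table 5 lists the integrands at $y_j=(j/8)\ln(1/r)$. All of them vanish at $j=0$.

| $j$ | $x\ (D)$ | $g_D$ | $x\ (D^*)$ | $g_S$ | $g_L$ | $g_H$ |
|---|---|---|---|---|---|---|
| 1 | 0 | 0.0003 | 0 | 0.0188 | 0.0224 | 0.0255 |
| 2 | 0.144 | 0.0044 | 0.284 | 0.0597 | 0.0894 | 0.1102 |
| 3 | 0.320 | 0.0216 | 0.408 | 0.1011 | 0.2002 | 0.2537 |
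| 4 | 0.424 | 0.0647 | 0.484 | 0.1267 | 0.3536 | 0.4322 |
| 5 | 0.498 | 0.1483 | 0.541 | 0.1279 | 0.5475 | 0.5936 |
| 6 | 0.557 | 0.2851 | 0.588 | 0.1036 | 0.7783 | 0.6543 |
| 7 | 0.607 | 0.4827 | 0.629 | 0.0583 | 1.0402 | 0.5014 |
| 8 | 0.649 | 0.7360 | 0.664 | 0 | 1.3224 | 0 |

*Table 5: Integrands for $E_{cut}=1.5$ GeV.*

Simpson's rule, with weights $4,2,4,2,4,2,4,1$, and Eq. (3.3) give

$$\varepsilon_D=\frac{1.557}{4.056}=0.384,\qquad \varepsilon_{D^*}=\frac{0.313+4.290+6.577}{1.804+11.006+7.890}=0.540 .$$

Using only the even nodes changes either result by at most 0.001. The older parameters of Ref. [1], $(\rho^2,R_1(1),R_2(1))=(1.207,1.403,0.854)$, give $\varepsilon_{D^*}=0.553$.

The uncertainties in Eq. (3.5) are our own assignments. For the $D^*$, the uncertainty corresponds to moving about 2% of the rate from the longitudinal to the hard term. Moving 5% would lower $W$ by 0.21.

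## C CALCULATION OF THE MEASURED EXCITED MODES

We average over $B^+$ and $B^0$ the Belle ratios to $B\to D^*l\nu$ [19], as compiled in Ref. [3]. The results are 7.01% for $D\pi^\pm$, 10.30% for $D^*\pi^\pm$, and 4.15% for the sum of $D\pi^+\pi^-$ and $D^*\pi^+\pi^-$.

Following Ref. [3], neutral pions are included through a factor $3/2$ for one pion. For two pions the factor is taken to be uniformly distributed in $9/4\pm3/4$. The $D_s^{(*)}K$ value is from the same reference.

The narrow contributions follow from the $D_1$ and $D_2$ branching fractions and decay ratios quoted in Ref. [1]. For our $B$ mixture they are 0.17% in $D\pi$, 0.52% in $D^*\pi$ and 0.22% in $D\pi\pi$.

Ref. [3] quotes a larger gap, about 1.8%, than we obtain by summing Table 1. The size of the gap does not enter $W$ or the test $W\le K$.
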